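\documentclass[notitlepage,11pt]{article}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{\vspace{-2em}Large and small components in supercritical percolation\\
on regular graphs of constant degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Fix $d\ge 3$ and $1<\lambda<d-1$, and let $p=\frac{\lambda}{d-1}$. Diskin and Krivelevich proved that if $G$ is a $d$-regular expander on $n$ vertices whose subsets of polylogarithmic size are sparse, then the random subgraph $G_p$ typically has one giant component, of the order predicted by the $d$-regular tree, and no other component with more than $5\lambda\log n/(\lambda-1)^2$ vertices. We give a short, self-contained proof. Instead of merging large components, we show directly that each of them contains more than half of one and the same set of vertices. The proof needs sparsity only for sets of size $O(\log n)$. It also shows that a large constant girth, depending on $d$, $\lambda$ and the expansion, forces the second largest component to be logarithmic. This answers two questions of Diskin and Krivelevich.
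\end{abstract}

\section{Introduction}
For a \textit{host graph} $G$ and $p\in[0,1]$, let $G_p$ be the random subgraph that keeps every edge of $G$ with probability $p$, independently of the other edges. For $G=K_n$ this is the binomial random graph $G(n,p)$. Erd\H{o}s and R\'enyi \cite{ER60} showed that when its expected degree is a constant larger than one, \textbf{whp}\footnote{With high probability, meaning with probability $1-o(1)$ as $n\to\infty$.} one component has linear order and the rest have order $O(\log n)$. We are interested in $d$-regular host graphs, with $d\ge3$ fixed, which behave in the same way at $p=\frac{\lambda}{d-1}$ for $1<\lambda<d-1$.

The natural guess for the density of the giant component is the probability $y=y(p)$ that, in $p$-percolation on the infinite $d$-regular tree $T_d$, the cluster of the root is infinite. It is given by
\begin{align}\label{eq: y}
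y=1-(1-p+pq)^d,\qquad\text{where $q\in(0,1)$ solves }\quad q=(1-p+pq)^{d-1}.
\end{align}

For random $d$-regular graphs, Goerdt \cite{G01} located the phase transition, and Pittel \cite{P08} showed that the giant has order $(1+o(1))yn$. For expanders of high girth, Alon, Benjamini and Stacey \cite{ABS04} proved that there is a unique giant, and Krivelevich, Lubetzky and Sudakov \cite{KLS20} showed that its density is close to $y$. The latter paper also constructs expanders of any fixed girth in which the second largest component has polynomial order. Diskin and Krivelevich \cite{DK} showed that local sparsity rules this out (see \cite{DKI} for growing degree). We prove their theorem in the following stronger form.

\begin{theorem}\label{th: main}
Let $d\ge3$ be an integer, let $1<\lambda<d-1$ and $b,\alpha>0$ be constants, and set $p=\frac{\lambda}{d-1}$. There are $c=c(\lambda,\alpha)>0$ and $K=K(d,\lambda,b)>0$ with the following property. Suppose that $G$ is an $n$-vertex $d$-regular graph in which
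\begin{enumerate}[label=(P\arabic*)]
\item $e(U,U^c)\ge b|U|$ whenever $U\subseteq V(G)$ and $|U|\le n/2$; and\label{p: global}
\item $e(U)\le(1+c)|U|$ whenever $U\subseteq V(G)$ and $|U|\le K\log n$.\label{p: local}
\end{enumerate}
Then \textbf{whp} the largest component $L_1$ of $G_p$ satisfies $\left|1-\frac{|L_1|}{yn}\right|\le\alpha$, and no other component has more than $5\lambda\log n/(\lambda-1)^2$ vertices.
\end{theorem}

Theorem 1 of \cite{DK} has the same conclusion, but assumes \ref{p: local} for $|U|\le\log^Cn$, with a large $C=C(d,\lambda,b)$. As $K\log n\le\log^2n$ for large $n$, it follows from Theorem \ref{th: main} with $C=2$.

The main difficulty is to show that there is only one large component. In \cite{DK} the edges are exposed in two rounds, following Ajtai, Koml\'os and Szemer\'edi \cite{AKS82}, and there are three steps. First, every vertex is within distance $O(\log\log n)$ of a large first-round component. Next, these components merge in the second round, by a packing of short paths and a union bound over partitions. Last, the second round creates no new large component. The recent version for site percolation \cite{DKM26} has the same hypotheses and a similar proof.

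We also use two rounds, but none of these three steps. A single exploration shows that a large component $S$ of $G_p$ stops growing only when a fresh percolation outside $S$ would attach little to it (Lemma \ref{l: explore}). By expansion, this forces $S$ to contain most of the vertices whose first-round component exceeds a certain \textit{constant} size (Lemmas \ref{l: outside} and \ref{l: unique}). Two disjoint sets cannot both do so.

Several ingredients come from earlier work. Growing a cluster by testing sprinkled boundary edges one at a time, with a martingale controlling the gains, is an idea of Benjamini, Nachmias and Peres \cite{BNP11}, who used it to bound the critical probability of non-amenable graphs of high girth. Lemma \ref{l: explore} is also a relative of an argument of Hutchcroft \cite{H22}, elaborated in \cite{DERST26}, that a finite cluster is unlikely to touch the infinite clusters of a sparser percolation in many places. The local estimates (Lemmas \ref{l: gap} and \ref{l: density}) are shorter versions of known ones: we count spanning trees as in \cite{DKI}, use that short cycles are far apart as in \cite{DK}, and find $|L_1|$ by a local count and concentration as in \cite{DK,KLS20}.

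Section \ref{s: prelim} fixes notation and collects standard facts. Theorem \ref{th: main} is proved in Section \ref{s: proof}. In Section \ref{s: discuss} we turn to the questions raised in \cite{DK}.

\section{Preliminaries}\label{s: prelim}
We identify components with their vertex sets. For a graph $H$, let $C_H(v)$ be the component of $v$, let $V_{>k}(H)$ be the union of the components with more than $k$ vertices, and let $H-S$ be obtained by deleting the vertex set $S$. The remaining notation refers to the $d$-regular $n$-vertex host graph $G$. We write $e(U)$ and $e(U,U^c)$ for the numbers of edges inside $U$ and leaving $U$, $N(U)$ for the external neighbourhood of $U$, and $B(U,r)$ for the set of vertices within distance $r$ of $U$. A set $U$ is \textit{connected} if $G[U]$ is. Logarithms are natural, and $n$ is large in terms of all the constants.

\subsection{Comparison with the regular tree}
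Let $t_k$ be the number of $k$-vertex subtrees of $T_d$ containing the root. Each has $(d-2)k+2$ boundary edges, so the cluster of the root has $k$ vertices with probability
\[
\pi_k(p)\coloneqq t_kp^{k-1}(1-p)^{(d-2)k+2}.
\]
A vertex $v$ of $G$ lies in at most $t_k$ subtrees of $G$ with $k$ vertices, since these lift injectively to the tree of non-backtracking walks from $v$, which is a copy of $T_d$. An \textit{induced} $k$-vertex tree in $G$ also has $(d-2)k+2$ boundary edges, and hence
\begin{align}\label{eq: trees}
\PP\left[C_{G_p}(v)\text{ induces a tree in }G\right]\le\sum_{k\ge1}\pi_k(p)=1-y(p).
\end{align}
When $C_{G_p}(v)$ is explored from $v$, the first vertex has $d$ potential children and each later one has at most $d-1$. So $|C_{G_p}(v)|$ is stochastically dominated by the order of the cluster of the root in $T_d$, and
\begin{align}\label{eq: upper}
\PP\left[|C_{G_p}(v)|>k\right]\le y(p)+\sum_{i>k}\pi_i(p).
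\end{align}
Finally, by \eqref{eq: y}, $x\coloneqq1-q$ satisfies $1-x=(1-px)^{d-1}\le e^{-\lambda x}\le\frac1{1+\lambda x}$. Rearranging gives
\begin{align}\label{eq: y lower}
y(p)\ge x\ge 1-1/\lambda.
\end{align}

\subsection{Auxiliary lemmas}
We use two standard inequalities for $N$ independent bits (see \cite[Chapters 6 and 7]{AS16}). By Harris's inequality, any two increasing events are non-negatively correlated. By the Azuma--Hoeffding inequality, if changing one bit changes $f$ by at most $L$, then $\PP[|f-\EE f|\ge t]\le2\exp\{-t^2/(2L^2N)\}$.

\begin{lemma}\label{l: concentration}
Let $H$ be a subgraph of $G$, let $s\in[0,1]$, and let $1\le k\le\log^2n$. Then $|V_{>k}(H_s)|$ is within $n^{2/3}$ of its expectation with probability at least $1-n^{-2}$.
\end{lemma}
\begin{proof}
One edge changes $|V_{>k}(H_s)|$ by at most $2k$, and there are at most $dn/2$ edges. The failure probability is therefore at most $2\exp\{-n^{1/3}/(4dk^2)\}\le n^{-2}$.
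\end{proof}

\begin{lemma}\label{l: growth}
Suppose that $G$ satisfies \ref{p: global}. If $S\ne\varnothing$ and $B=B(S,r)$, then $n-|B|\le\left(1+\frac bd\right)^{-r}\frac{|B|}{|S|}\,n$.
\end{lemma}
\begin{proof}
Every non-empty $U$ has $|N(U)|\ge\frac bd\min\{|U|,|U^c|\}$. Thus adding $N(U)$ to $U$ either multiplies $|U|$ by at least $1+\frac bd$, or multiplies $|U^c|$ by at most $1-\frac bd\le(1+\frac bd)^{-1}$. Doing so $r$ times gives $\frac{|B^c|}{|B|}\le(1+\frac bd)^{-r}\frac{|S^c|}{|S|}$.
\end{proof}

\section{Proof of Theorem \ref{th: main}}\label{s: proof}
Let $\lambda_1=\frac{1+\lambda}2$ and $p_1=\frac{\lambda_1}{d-1}$, and define $p_2>0$ by $(1-p_1)(1-p_2)=1-p$. We write $G_p=G_1\cup G_2$, where $G_1$ and $G_2$ are independent and distributed as $G_{p_1}$ and $G_{p_2}$. Set $\theta=\frac12(1-1/\lambda_1)$ and $M=6/p_2$, and let $r$ and then $K$ be the least positive integers with
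\begin{align}\label{eq: constants}
\left(1+\frac bd\right)^r\ge\frac{6(M+2)}{\theta^2},\qquad K\ge\frac{6M}{\theta}\left(\frac d{p_1}\right)^r.
\end{align}
These constants depend only on $d$, $\lambda$ and $b$. Let $m=K\log n$, and call a component of $G_p$ \textit{large} if it has more than $m$ vertices.

The first two lemmas use \ref{p: local} to control the components that are not large. The next three use \ref{p: global} to show that at most one component is large. Put $\gamma=\frac{(\lambda-1)^2}{4\lambda}$.

\begin{lemma}\label{l: gap}
If $c$ is small enough in terms of $\lambda$, then $\PP\left[|C_{G_p}(v)|=k\right]\le4e^{-\gamma k}$ for every vertex $v$ and every $k\le m$.
\end{lemma}
\begin{proof}
By \ref{p: local}, at least $(d-2-2c)k$ edges leave any set of $k$ vertices. Take a union bound over the possible spanning trees of the component, and bound $t_k$ using $\pi_k\big(\frac1{d-1}\big)\le1$. For $c<\frac12$, the probability is at most
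\begin{align*}
t_kp^{k-1}(1-p)^{(d-2-2c)k}
&\le\lambda^{k-1}\left(1-\frac{\lambda-1}{d-2}\right)^{(d-2-2c)k}\left(\frac{d-1}{d-2}\right)^{2ck+2}
\le4\left(4^c\lambda e^{-(1-2c)(\lambda-1)}\right)^k.
\end{align*}
As $c\to0$, the last bracket tends to $\lambda e^{1-\lambda}$. This is at most $e^{-2\gamma}$, since $\lambda-1-\log\lambda=\int_1^\lambda\frac{x-1}x\,dx\ge2\gamma$.
\end{proof}

\begin{lemma}\label{l: density}
Let $\eta>0$. If $c$ is small enough in terms of $\lambda$ and $\eta$, then every connected set $U$ with $|U|\ge\log n$ satisfies $\EE|U\cap V_{>m}(G_p)|\ge(y(p)-\eta)|U|$.
\end{lemma}
\begin{proof}
Choose an integer $j\ge1$ with $\frac1j+\sum_{k>j}4e^{-\gamma k}\le\eta$, and let $c\le\frac1{4j^2}$ be small enough for Lemma \ref{l: gap}. The component of a given vertex induces a tree in $G$ with probability at most $1-y(p)$, by \eqref{eq: trees}, and has order in $(j,m]$ with probability at most $\sum_{k>j}4e^{-\gamma k}$. It remains to consider the components $Q_1,\dots,Q_s$ that meet $U$, have at most $j$ vertices, and span a cycle in $G$. We show that they always cover at most $|U|/j$ vertices.

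For each $i$, pick a connected set $U_i\subseteq U$ of size $j^2$ that meets $Q_i$. If $U_i$ met $U_h$ for some $h\ne i$, then $X=Q_i\cup U_i\cup U_h\cup Q_h$ would be a connected set of fewer than $4j^2$ vertices spanning two disjoint cycles. Then $e(X)\ge|X|+1>(1+c)|X|$, contrary to \ref{p: local}. So the sets $U_i$ are disjoint, and $sj\le|U|/j$.
\end{proof}

Let $W\coloneqq V_{>K}(G_1)$. By \eqref{eq: y lower} we have $y(p_1)\ge2\theta$. Hence Lemma \ref{l: density}, with $\lambda_1$ in place of $\lambda$ and $\eta=\theta$, shows that for $c$ small enough in terms of $\lambda$,
\begin{align}\label{eq: W}
\EE|U\cap W|\ge\theta|U|\qquad\text{for every connected $U$ with $|U|\ge\log n$.}
\end{align}

We now measure how much a set could gain from its surroundings. For a fixed set $S\subseteq V(G)$ and $u\notin S$, let
\[
w(u,S)\coloneqq\EE\left[\min\{K,|C_{G_1-S}(u)|\}\right],\qquad w(S)\coloneqq\sum_{u\in N(S)}w(u,S).
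\]
These are deterministic functions of $S$, and $w(u,S)$ can only decrease when $S$ grows. So a component that ends up as $S$ should have gained at least about $p_2w(S)$ vertices while it was growing, whereas it gained at most $|S|$. The next lemma makes this precise.

\begin{lemma}\label{l: explore}
\textbf{Whp} every large component $S$ of $G_p$ satisfies $w(S)\le M|S|$.
\end{lemma}
\begin{proof}
Fix a vertex $v$ and an order on $E(G)$, and let $S_0=C_{G_1}(v)$. In round $t\ge1$, take the first untested edge of $G$ leaving $S_{t-1}$, let $u_t$ be its endpoint outside $S_{t-1}$, and test whether it is in $G_2$. If it is, set $S_t=S_{t-1}\cup C_{G_1}(u_t)$; otherwise set $S_t=S_{t-1}$. Stop when all edges leaving the current set have been tested. This takes at most $e(V(G))$ rounds, and the final set is $S=C_{G_p}(v)$.

Before round $t$, the only edges exposed in $G_1$ are those meeting $S_{t-1}$, and no edge of $G_1$ leaves $S_{t-1}$. Hence, given the past, the variable $X_t\coloneqq\min\{K,|S_t\setminus S_{t-1}|\}/K\in[0,1]$ has conditional mean
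\[
\mu_t=p_2\,w(u_t,S_{t-1})/K.
\]
Set $X_t=\mu_t=0$ once the process has stopped. Since $e^{-x}\le1-x/2$ on $[0,1]$, the conditional mean of $e^{\mu_t/2-X_t}$ is at most $e^{\mu_t/2}(1-\mu_t/2)\le1$. Therefore $\EE\exp\{\sum_t(\mu_t/2-X_t)\}\le1$.

Clearly $\sum_tX_t\le|S|/K$. Every $u\in N(S)$ equals $u_t$ for some $t$, and then $w(u_t,S_{t-1})\ge w(u,S)$, so $\sum_t\mu_t\ge p_2w(S)/K$. Consequently,
\[
\EE\exp\left\{\frac{p_2w(S)/2-|S|}{K}\right\}\le1.
\]
If $|S|>K\log n$ and $w(S)>M|S|=6|S|/p_2$, then the exponent exceeds $2\log n$. By Markov's inequality this has probability at most $n^{-2}$, and we finish with a union bound over $v$.
\end{proof}

For $S\subseteq V(G)$, let $W_S\coloneqq V_{>K}(G_1-S)$. Expansion turns a bound on $w(S)$, which involves only the neighbours of $S$, into a bound on all of $W_S$.

\begin{lemma}\label{l: outside}
Let $S$ be a fixed connected set with $|S|\ge\log n$ and $w(S)\le M|S|$. Then $\EE|W_S|\le\theta n/3$.
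\end{lemma}
\begin{proof}
Let $B=B(S,r)$. We show that $B$ contains little of $W_S$, and then that $B$ is almost all of $V(G)$.

Each $z\in B\setminus S$ is joined to some $u\in N(S)$ by a path in $G-S$ with fewer than $r$ edges; fix one. If $z\in W_S$ and this path lies in $G_1$, then $u\in W_S$. By Harris's inequality,
\[
w(u,S)\ge K\cdot\PP[u\in W_S]\ge Kp_1^r\cdot\PP[z\in W_S].
\]
Each $u$ serves at most $1+d+\dots+d^{r-1}\le d^r$ vertices $z$. Summing over $z$ and using \eqref{eq: constants},
\begin{align}\label{eq: inside}
\EE|B\cap W_S|\le\left(\frac d{p_1}\right)^r\frac{w(S)}K\le\frac{\theta|S|}6.
\end{align}

If $z\in W\setminus(S\cup W_S)$, then the component of $z$ in $G_1-S$ has at most $K$ vertices. It is smaller than the component of $z$ in $G_1$, so it meets $N(S)$. The expected number of such $z$ is thus at most $w(S)$. As $B$ is connected, \eqref{eq: W} and \eqref{eq: inside} give
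\[
\theta|B|\le\EE|B\cap W|\le|S|+w(S)+\EE|B\cap W_S|\le(M+2)|S|.
\]
By Lemma \ref{l: growth} and \eqref{eq: constants}, it follows that $n-|B|\le\theta n/6$. Adding this to \eqref{eq: inside} proves the lemma.
\end{proof}

\begin{lemma}\label{l: unique}
\textbf{Whp} every large component of $G_p$ contains more than half of $W$. In particular, \textbf{whp} there is at most one large component.
\end{lemma}
\begin{proof}
Fix a vertex $v$ and a set $S\ni v$ as in Lemma \ref{l: outside}. The event $C_{G_p}(v)=S$ depends only on the edges meeting $S$, so it is independent of $W_S$. On this event $W\setminus S=W_S$. By Lemma \ref{l: outside}, and Lemma \ref{l: concentration} applied to $G-S$,
\[
\PP\left[C_{G_p}(v)=S\text{ and }|W\setminus S|>\theta n/3+n^{2/3}\right]\le n^{-2}\,\PP\left[C_{G_p}(v)=S\right].
\]
The right-hand sides sum to at most $1/n$ over all $v$ and $S$. Together with Lemma \ref{l: explore}, this shows that \textbf{whp} each large component misses at most $\theta n/3+n^{2/3}$ vertices of $W$. On the other hand, $G$ is connected by \ref{p: global}, so \eqref{eq: W} and Lemma \ref{l: concentration} give $|W|\ge\theta n-n^{2/3}$ \textbf{whp}.
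\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}]
We may assume that $\alpha<1$. Let $\eta=\frac\alpha2(1-1/\lambda)$, so that $\eta\le\alpha y/2$ by \eqref{eq: y lower}. Choose $c=c(\lambda,\alpha)$ small enough for Lemma \ref{l: gap}, for \eqref{eq: W}, and for Lemma \ref{l: density} with this $\eta$. By the latter lemma with $U=V(G)$, and by \eqref{eq: upper},
\[
(1-\alpha/2)yn\le\EE|V_{>m}(G_p)|\le(y+o(1))n.
\]
By Lemma \ref{l: concentration}, \textbf{whp} $|V_{>m}(G_p)|$ is within $\alpha yn$ of $yn$. By Lemma \ref{l: unique}, \textbf{whp} this set is a single component, which is then $L_1$. Every other component has at most $m$ vertices. By Lemma \ref{l: gap}, the probability that one of them has more than $\ell\coloneqq5\lambda\log n/(\lambda-1)^2$ vertices is at most $n\sum_{k>\ell}4e^{-\gamma k}=O(n^{-1/4})$.
\end{proof}

\section{Discussion}\label{s: discuss}
Diskin and Krivelevich \cite[Section 4]{DK} asked whether sparsity of sets of size $O(\log n)$ is enough for their theorem. Theorem \ref{th: main} shows that it is. They also observed that girth $\Omega(\log\log n)$ suffices for a logarithmic second component, and asked whether this can be relaxed. A constant is enough.

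\begin{corollary}\label{c: girth}
Let $d,\lambda,b,p$ be as in Theorem \ref{th: main}, and let $K$ be as in \eqref{eq: constants}. If an $n$-vertex $d$-regular graph $G$ satisfies \ref{p: global} and has girth greater than $K$, then \textbf{whp} the second largest component of $G_p$ has at most $K\log n$ vertices.
\end{corollary}
\begin{proof}
Every component of $G_1$ with at most $K$ vertices induces a tree in $G$. By \eqref{eq: trees}, $\PP[v\in W]\ge y(p_1)\ge\theta$ for every $v$, so \eqref{eq: W} holds. The proofs of Lemmas \ref{l: explore}--\ref{l: unique} use \ref{p: local} only through \eqref{eq: W}, and hence Lemma \ref{l: unique} applies.
\end{proof}

The order of the giant in high-girth expanders is given by \cite[Theorem 1]{KLS20}. Corollary \ref{c: girth} does not conflict with the examples in \cite[Theorem 2]{KLS20}, where the expansion constant $b$ is chosen after the girth. Rather, those examples show that the required girth must tend to infinity as $b\to0$. For fixed $d$ and $\lambda$, our choice \eqref{eq: constants} gives $K=e^{O(1/b)}$, and we do not know the correct dependence on $b$.

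\end{document}
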